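# Quantum Dynamics Driven by Several Stationary Non-Markovian Discrete Noises: Exact Long-Time Results

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the long-time behavior of a finite quantum system driven by any finite number of independent, stationary, discrete noises of the renewal type. Their superposition is in general not a renewal process, so the exact Laplace-domain solution for one source does not apply. For residence time distributions with power-law tails we prove an explicit formula for the averaged propagator, valid for noncommuting couplings of any strength. The relaxation exponent is the smallest sum of tail exponents over the sets of sources whose freezing leaves an additional mode undamped. Amplitudes and oscillation frequencies are obtained exactly, and the remainder estimate is optimal up to an endpoint. For the two-level system solved by Goychuk and Hänggi, the formula supplies a leading-order oscillating term that is missing from their asymptotic law. With several sources the exponents add, and a single Markovian source restores exponential relaxation. For a network with gated bonds the exponent is a minimum cut, and for a chain with fluctuating site energies it is set by a dark state.

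## 1. Introduction

A molecule in a protein or a glass, like a solid-state qubit, is surrounded by degrees of freedom that jump among a few configurations. The stochastic Liouville equation of Anderson and Kubo [1,2] replaces them by classical random parameters of the Hamiltonian. The difficulty then lies in averaging the propagator without assuming that the noise is weak or fast.

For Markovian jump noise this can be done exactly, the two-level system in dichotomous noise being the classical example [3,4]. Several independent Markovian sources only enlarge a finite matrix problem. Such models describe excitons in molecular aggregates [5] and noisy quantum walks [6]. If all couplings commute, the average factorizes over the sources, which underlies the theory of pure dephasing by many fluctuators [7].

Non-Markovian noise of the renewal type can also be averaged exactly, in the Laplace domain, as long as there is one source [8–10]. Goychuk and Hänggi [11] carried this out for a two-level system in stationary symmetric two-state noise with an arbitrary residence time distribution (RTD) of finite mean. For an RTD tail $\tau^{-2-\alpha}$, $0<\alpha<1$, they inferred that the population difference decays as $t^{-\alpha}$. Slow relaxation caused by one renewal process occurs in several related models [12–14]. Recently, Bianucci and Mannella [15,16] showed that the long-lag memory kernel generated by one heavy-tailed renewal process is governed by histories without a switch. They leave the relaxation itself to later work.

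These non-Markovian treatments rest on a single sequence of renewal times. With two independent sources, a switch of one does not reset the clock of the other, and the convolution structure is lost. We know of no nonperturbative result for this case when the couplings do not commute.

Here we obtain its exact long-time law, for any finite number of sources, noise states and quantum levels. Three ideas are borrowed. The first is the dominance of a single long residence time, used for one source in [15,16]. The second is the space of common eigenvectors that carries the asymptotic dynamics of iterated random unitary operations [17]. The third is the selection of a dominant set of heavy-tailed sources by an optimization problem, known for fluid queues [18]. The new element is the control of the ordered operator product for unsynchronized sources, which shows how these ingredients fix the exponent and the amplitudes.

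Section 2 defines the model and states the result, and Sec. 3 proves it. Section 4 tests the error estimate on a gated rate process. The two-level system is treated in Sec. 5 and many-level systems in Sec. 6. Section 7 gives a resume.

## 2. Stochastic Liouville equation with several sources and its averaged propagator

### 2.1 Independent renewal sources

Let $V$ be a finite-dimensional complex Hilbert space, and consider

$$\dot S(t)=G[\xi(t)]\,S(t),\qquad S(0)=1,\qquad G(y)+G(y)^\dagger\le0 . \tag{1}$$

Thus $\|S(t)\|\le1$. For a quantum system, $V$ is the space of operators with the Hilbert–Schmidt product and $G(y)=-\frac{i}{\hbar}[H(y),\,\cdot\,]$. Equation (1) also admits absorption and Lindblad dephasing. The dependence of $G$ on the noise configuration $y$ is arbitrary.

The noise $\xi=(\xi_1,\dots,\xi_M)$ consists of independent stationary sources. Source $m$ has finitely many states $j$. It stays in state $j$ for a time drawn afresh from a probability density $\psi_{mj}(\tau)$, and then jumps according to an irreducible transition matrix. We call one such stay a *sojourn*. The survival probabilities are assumed to obey

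$$\Phi_{mj}(\tau):=\int_\tau^\infty\psi_{mj}(\tau')\,d\tau'\le C\tau^{-1-\alpha_{mj}},\qquad 0<\alpha_{mj}<\infty . \tag{2}$$

Such exponents exist whenever each RTD has a finite moment of some order above one. Throughout, $C$ denotes constants that do not depend on time.

Let $p^{st}_{mj}$ be the stationary probabilities and $\langle\tau_{mj}\rangle$ the mean residence times. The probability that source $m$ stays in state $j$ during the whole of $[0,t]$ is [19]

$$q_{mj}(t)=\frac{p_{mj}^{st}}{\langle\tau_{mj}\rangle}\int_t^\infty\Phi_{mj}(\tau)\,d\tau\le Ct^{-\alpha_{mj}} . \tag{3}$$

### 2.2 Frozen sources and traps

A *freezing* $c$ is a subset of the sources together with one state $c_m$ for each member $m\in c$. The other sources are called active. Let $X(c)$ be the set of full configurations that agree with $c$. For real $\omega$, let $\Pi_c^\omega$ be the orthogonal projector on

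$$V_c^\omega=\bigcap_{y\in X(c)}\ker\,[G(y)-i\omega] . \tag{4}$$

These are the undamped modes that do not feel the active sources.

If $Gv=i\omega v$, then $v^\dagger(G+G^\dagger)v=0$. By (1) this gives $(G+G^\dagger)v=0$, that is, $G^\dagger v=-i\omega v$. Hence the spaces (4) for different $\omega$ are orthogonal, and $\Pi_c^\omega$ commutes with every $G(y)$, $y\in X(c)$. Define

$$\Pi_c=\sum_\omega\Pi_c^\omega,\qquad U_c(t)=\sum_\omega e^{i\omega t}\,\Pi_c^\omega . \tag{5}$$

For the empty freezing we drop the subscript. Freezing more sources can only enlarge the spaces (4).

We call $c$ a *trap* if $\Pi_c\ne\Pi$. Every extension of a trap is a trap. If $c$ is not a trap, then $U_c=U$.

### 2.3 The long-time law

The probability that precisely the sources in $c$ fail to switch during $[0,t]$, and are in the prescribed states, is

$$P_c(t)=\prod_{m\in c}q_{mc_m}(t)\prod_{m\notin c}\Big[1-\sum_jq_{mj}(t)\Big]. \tag{6}$$

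Give each freezing a weight, and minimize over the traps:

$$\alpha(c)=\sum_{m\in c}\alpha_{mc_m},\qquad \kappa=\min_{c\ \mathrm{trap}}\alpha(c). \tag{7}$$

If there is no trap, $\kappa$ stands for any positive number.

**Theorem.** *(a) Let $0<\beta<1$ and $\beta\le\min_{m,j}\alpha_{mj}$. Then, as $t\to\infty$,*

$$\boxed{\ \langle S(t)\rangle=U(t)+\sum_{c\ \mathrm{trap}}P_c(t)\,\big[U_c(t)-U(t)\big]+O(t^{-\kappa-\beta}).\ } \tag{8}$$

*(b) If every trap contains a state whose survival probability decays at least exponentially, then $\langle S(t)\rangle-U(t)$ decays at least exponentially.*

Part (a) needs only the upper bounds (2). Suppose now that $\Phi_{mj}(\tau)\sim B_{mj}\tau^{-1-\alpha_{mj}}$ with $B_{mj}>0$ for some states, and that the remaining $\Phi_{mj}$ decay faster than any power. The latter states may be assigned arbitrarily large exponents. If some trap consists of power-law states only, then (3) and (8) give

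$$\langle S(t)\rangle=U(t)+t^{-\kappa}\sum_\omega e^{i\omega t}\Lambda_\omega+o(t^{-\kappa}),$$

$$\Lambda_\omega=\sum_{\substack{c\ \mathrm{trap}\\ \alpha(c)=\kappa}}\ \prod_{m\in c}\frac{p^{st}_{mc_m}B_{mc_m}}{\alpha_{mc_m}\langle\tau_{mc_m}\rangle}\ \big(\Pi_c^\omega-\Pi^\omega\big). \tag{9}$$

Every summand is positive semidefinite, so different traps cannot cancel. At least one $\Lambda_\omega$ is nonzero, and a nonzero trigonometric polynomial does not tend to zero. Therefore

$$0<\limsup_{t\to\infty}\,t^\kappa\,\|\langle S(t)\rangle-U(t)\|<\infty ,$$

and $\kappa$ is the exact relaxation exponent of the propagator. Particular matrix elements may decay faster.

## 3. Averaging the propagator

We first show that averaging over switching times damps the component $1-\Pi$ whenever no trap is present. We then show that the dominant way to avoid this damping is a single trap lasting from $0$ to $t$. In this section $\mathbb E$ denotes the noise average, and $\mathbb E[\,\cdot\,;\mathcal A]$ its restriction to an event $\mathcal A$.

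### 3.1 Damping by random switching times

**Lemma 1.** *Let $G_0,\dots,G_n$ be a list of generators $G(y)$, $y\in X(c)$, in which every $y\in X(c)$ occurs. Let $T>0$, and let $\nu$ be an absolutely continuous probability measure on the simplex $\{s_k\ge0,\ \sum_ks_k=T\}$ (the point mass if $n=0$). With $W(s)=e^{G_ns_n}\cdots e^{G_0s_0}$,*

$$\Big\|\int W(s)\,d\nu(s)\,(1-\Pi_c)\Big\|<1 . \tag{10}$$

*Proof.* Otherwise there is a unit vector $v$ with $\Pi_cv=0$ for which $w=\int W(s)v\,d\nu$ is a unit vector. Then

$$\int\|W(s)v-w\|^2d\nu=\int\|W(s)v\|^2d\nu-1\le0 .$$

So $W(s)v=w$ on a set of positive Lebesgue measure, and by analyticity on the whole simplex.

For $k\ge1$ choose $s_0=u$ and $s_k=T-u$. This gives $e^{G_k(T-u)}e^{G_0u}v=w=e^{G_kT}v$, hence $e^{G_0u}v=e^{G_ku}v$ for $0\le u\le T$.

The norm of $f(u)=e^{G_0u}v$ is nonincreasing and equals one at $u=0$ and $u=T$. By analyticity, $\|f(u)\|=1$ and $\dot f=G_kf$ for all real $u$ and all $k$. A solution of a constant linear system that is bounded on the real line is a finite sum $f(u)=\sum_\omega e^{i\omega u}v_\omega$. Comparing coefficients gives $G_kv_\omega=i\omega v_\omega$ for all $k$. Thus $\Pi_cv=v$, a contradiction. ∎

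### 3.2 Averaging over time windows

Let $r_m(t)$ be the time remaining until source $m$ next switches. Then $Z(t)=(\xi_m(t),r_m(t))_m$ is a Markov process with independent components. We write $\mathbb E_z$ for averages with $Z(0)=z$.

We use one standard fact [20, Ch. VI]: a regenerative process whose cycle length has a density and a finite mean converges in total variation to its stationary law. It applies to each pair $(\xi_m,r_m)$, because the entrances to a fixed state are regeneration times.

Given a length $L$, call $z$ *open* if both of the following hold:

- every $r_m$ is either at most $L/2$ or greater than $L$;
- the sources with $r_m>L$, in their present states, do not form a trap.

**Lemma 2.** *There are $0<\theta<1$ and $L_0$ such that, for all $L\ge L_0$ and all open $z$,*

$$\mathbb E_z\big\|\,\mathbb E_z[S(L)(1-\Pi)\mid Z(L)]\,\big\|\le\theta . \tag{11}$$

*Proof.* There are finitely many freezings, so we may fix the non-trap $c$ formed by the sources with $r_m>L$. Note that $\Pi_c=\Pi$. Let $Z'$ be the active part of $Z$. We use repeatedly that finer conditioning can only increase the mean norm of a conditional average.

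First hold $c$ fixed and let the active sources be stationary. We claim that, for some $T$,

$$\theta_c:=\mathbb E\big\|\,\mathbb E[S(T)(1-\Pi)\mid Z'(0),Z'(T)]\,\big\|<1 .$$

Let $\sigma$ be the largest of the first switching times of the active sources, with $\sigma=0$ if none is active. By the convergence just quoted, the configurations at late and widely spaced times are nearly independent, and each has positive stationary probability. Hence, for large $T$, there is positive probability that $\sigma<T$ and that all of $X(c)$ is visited during $(\sigma,T)$.

On this event, condition also on the path up to $\sigma$ and on the ordered list of jumps in $(\sigma,T)$, but not on their times. For each of the countably many jump patterns, the switching times up to each source's first switch after $T$ have a joint density. The conditioning fixes only the times outside $(\sigma,T)$, so the remaining ones still have a density. Now $S(T)(1-\Pi)=W(s)(1-\Pi)S(\sigma)$, and Lemma 1 shows that its conditional average has norm below one. The norm never exceeds one, so the claim follows.

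Now start from an open $z$. Every active source switches by time $L/2$, so at time $L-T$ it has run for at least $L/2-T$ since that switch. The law of $Z'(L-T)$ is therefore within $\varepsilon(L)\to0$ of the stationary law in total variation, uniformly in $z$. Conditioning on the history up to $L-T$ bounds the left side of (11) by $\theta_c+\varepsilon(L)$. ∎

Fix $L\ge L_0$ and put $Z_k=Z(kL)$. The *window* $[kL,(k+1)L]$ is called open if $Z_k$ is open. Let $N_{\rm op}$ be the number of open windows in $[0,t]$, and set

$$\chi_k=\big\|\,\mathbb E[S((k+1)L,kL)(1-\Pi)\mid Z_k,Z_{k+1}]\,\big\|\le1 ,$$

where $S(t',t'')$ propagates from $t''$ to $t'$.

Given all $Z_k$ with $kL\le t$, the pieces of the path between these grid points are independent. Since $\Pi$ commutes with every generator, the conditional average of $S(t)(1-\Pi)$ has norm at most $\prod_k\chi_k$.

By Lemma 2, $\mathbb E[\chi_k\mid Z_0,\dots,Z_k]\le\theta$ whenever $Z_k$ is open. Successive conditioning gives $\mathbb E[\theta^{-N_{\rm op}}\prod_k\chi_k]\le1$. Hence, for any event $\mathcal A$ determined by $Z(0)$ and any $n_0$,

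$$\big\|\,\mathbb E[S(t)(1-\Pi);\mathcal A]\,\big\|\le\theta^{n_0}+\Pr(\mathcal A,\ N_{\rm op}<n_0). \tag{12}$$

The problem is thereby reduced to estimating a probability.

### 3.3 Open windows *vs.* trapped intervals

An interval is *trapped* if there is a trap each of whose sources has a sojourn, in the prescribed state, that covers the interval. The next lemma uses the familiar truncation of heavy-tailed sums [21].

**Lemma 3.** *For every $\eta>0$ there are an integer $b$ and a length $L\ge L_0$ with the following property. Cut any sufficiently long interval $I\subset[0,t]$, of length $\ell$, into $b$ equal blocks. Except with probability $C\ell^{-\eta}$, either some block is trapped or $I$ contains at least $\ell/(2bL)$ open windows.*

*Proof.* Put $\gamma=(1+\beta/2)/(1+\beta)<1$. Call a sojourn *long* if its duration exceeds $\ell^\gamma$, and *medium* if its duration lies in $(L/2,\ell^\gamma]$. Let $D$ be the number of pairs $(m,j)$, let $\mu=\min\langle\tau_{mj}\rangle$, and put $n=\lceil2\ell/\mu\rceil$.

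For each pair $(m,j)$, the successive sojourns that begin after the left end of $I$ have independent durations with density $\psi_{mj}$. We exclude three unlikely events.

(i) More than $n$ of these sojourns begin in $I$. Then the first $n$ durations sum to at most $\ell$, which is at most half their mean. By Chernoff's bound for nonnegative variables, this has probability exponentially small in $\ell$.

(ii) At least $k$ of the first $n$ are long. By (2), this has probability at most $[n\Phi_{mj}(\ell^\gamma)]^k\le C\ell^{-k\beta/2}$. Fix $k\ge2\eta/\beta$ and set $b=2kD+M+1$.

(iii) The medium ones among the first $n$ have total duration above $2n\epsilon_L$. Here $\epsilon_L=CL^{-\beta}$ is an upper bound on $\int_{L/2}^\infty\tau\psi_{mj}\,d\tau$. Each term is at most $\ell^\gamma$, so Chernoff's bound gives a probability at most $\exp[-n\epsilon_L/(3\ell^\gamma)]$.

Suppose that none of these events occurs for any pair. Counting also the $M$ sojourns in progress at the left end of $I$, long sojourns have at most $b-1$ endpoints in $I$. So some block $J$ has no such endpoint in its interior. Within $J$, each source either remains in one long sojourn or has no long sojourn at all. If the sources of the first kind form a trap, $J$ is trapped.

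Otherwise, every window in the interior of $J$ is open unless its left end lies in a medium sojourn. The medium sojourns meeting $I$ have total duration at most $2Dn\epsilon_L+M\ell^\gamma$. Choose $L$ so large that this is below $\ell/(12b)$ for large $\ell$. A medium sojourn of duration $\tau$ contains at most $\tau/L+1\le3\tau/L$ grid points, so at most $\ell/(4bL)$ windows are spoiled. The interior of $J$ contains at least $\ell/(bL)-3$ windows, and the assertion follows. ∎

### 3.4 The cost of long sojourns

**Lemma 4.** *Let $J$ be an interval of length $\ell\ge1$, and let $w\ge1$. A sojourn of source $m$ in state $j$ covers $J$ with probability at most $C\ell^{-\alpha_{mj}}$. It covers $J$ and has an endpoint within distance $w$ of $J$ with probability at most $Cw\,\ell^{-1-\alpha_{mj}}$. These bounds multiply for sojourns of different sources, and for two distinct sojourns of one source that cover disjoint intervals.*

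*Proof.* The mean number of sojourns in state $j$ that begin in a given unit interval is bounded by a constant $C_0$. Indeed, after the first one, their number is at most the number of independent durations that fit into unit time. Each duration is independent of the past.

Write $\Phi=\Phi_{mj}$ and sum over the unit intervals to the left of $J$. The probability of covering $J$ is at most $C_0\sum_{i\ge0}\Phi(\ell+i)$. Requiring the left endpoint to lie within distance $w$ gives at most $C_0(w+1)\Phi(\ell)$. For the right endpoint we get at most

$$C_0\sum_{i\ge0}\big[\Phi(\ell+i)-\Phi(\ell+i+\lceil w\rceil+1)\big]\le C_0(w+2)\,\Phi(\ell).$$

Now apply (2).

The same estimates hold conditionally on the history of the source up to a switching time, for sojourns that begin from then on. For two sojourns of one source, condition at the end of the earlier one. For different sources, use independence. ∎

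### 3.5 Histories without a permanent trap

**Lemma 5.** *Let $\mathcal A$ be determined by $Z(0)$, and suppose that $[0,t]$ is not trapped on $\mathcal A$. Then*

$$\big\|\,\mathbb E[S(t)(1-\Pi);\mathcal A]\,\big\|\le Ct^{-\kappa-\beta}. \tag{13}$$

*Proof.* Let $t$ be large. Put $w_k=2^{-k}t/3$ for $k=0,\dots,K$, where $K$ is the first index with $w_K\le t^{1-\beta}$. Then $w_K\ge t^{1-\beta}/2$. Define

$$I_k^-=[0,w_k],\qquad J_k=[w_k,t-w_k],\qquad I_k^+=[t-w_k,t].$$

Apply Lemma 3 to all $I_k^\pm$ with $\eta=(\kappa+1)/(1-\beta)$. The exceptional probabilities sum to $O(t^{-\kappa-1})$.

Take $n_0=t^{1-\beta}/(4bL)$ in (12), so that $\theta^{n_0}$ decays faster than any power. Outside the exceptional events, $N_{\rm op}<n_0$ implies the event

$$\mathcal B=\{\text{every } I_k^\pm \text{ has a trapped block}\}.$$

Let $\mathcal E_k$ be the event that $J_k$ is trapped, and $\mathcal E$ the event that $[0,t]$ is trapped. It remains to bound the probability of

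$$\mathcal B\setminus\mathcal E\ \subset\ (\mathcal B\setminus\mathcal E_0)\ \cup\ \bigcup_{k<K}\big(\mathcal B\cap\mathcal E_k\setminus\mathcal E_{k+1}\big)\ \cup\ (\mathcal E_K\setminus\mathcal E). \tag{14}$$

In each case we use Lemma 4 and sum over a bounded number of choices of traps, blocks, sources and states.

*First term.* A trap $c$ covers a block of $I_0^-$, and some trap covers a block of $I_0^+$. If all sojourns of the second trap were among those of the first, they would cover $J_0$, and $\mathcal E_0$ would occur. So a further sojourn covers the block of $I_0^+$. The probability is at most $Ct^{-\kappa}t^{-\beta}$.

*Middle terms.* Choose a trap $c$ that covers $J_k$ and is minimal under inclusion. Since $J_{k+1}$ is not trapped, one of its sojourns fails to cover $J_{k+1}$, say on the right. This sojourn ends within distance $w_k$ of $J_k$ and covers no block of $I_{k+1}^+$.

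By minimality, the other sojourns of $c$ do not form a trap. But some block of $I_{k+1}^+$ is trapped, so a further sojourn covers it. That block has length $w_k/(2b)$, while $J_k$ has length at least $t/3$. The probability is therefore at most

$$C\,t^{-\kappa}\,\frac{w_k}{t}\,w_k^{-\beta}.$$

The argument on the left is identical. Since $\beta<1$, we have $\sum_kw_k^{1-\beta}\le Ct^{1-\beta}$, and these terms total $O(t^{-\kappa-\beta})$.

*Last term.* A trap covers $J_K$, and one of its sojourns has an endpoint within distance $w_K$ of $J_K$. The probability is at most $Ct^{-\kappa}w_K/t\le Ct^{-\kappa-\beta}$. ∎

### 3.6 Completion of the proof

*Part (a).* Let $c(t)$ be the random freezing formed by the sources that do not switch in $[0,t]$. It is determined by $Z(0)$ and has the distribution (6). For every realization, $S(t)\Pi_{c(t)}=U_{c(t)}(t)$. Therefore

$$\langle S(t)\rangle-\sum_cP_c(t)U_c(t)=\sum_c\mathbb E\big[S(t)(1-\Pi_c);\,c(t)=c\big]. \tag{15}$$

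For non-traps, $\Pi_c=\Pi$. By Lemma 5 they contribute $O(t^{-\kappa-\beta})$ to the right side.

For a trap $c$, independence writes the corresponding term as

$$\prod_{m\in c}q_{mc_m}(t)\ \ \mathbb E^{(c)}\big[S(t)(1-\Pi_c);\ \text{every active source switches in }[0,t]\big].$$

Here $\mathbb E^{(c)}$ refers to the model in which $c$ is fixed forever. In that model $\Pi_c$ plays the role of $\Pi$, and $[0,t]$ is not trapped on the stated event. Lemma 5 bounds this average by $Ct^{-\beta}$, and (3) bounds the prefactor by $Ct^{-\kappa}$.

Since $\sum_cP_c=1$ and $U_c=U$ for non-traps, (15) yields (8).

*Part (b).* Call a state *light* if its survival probability decays at least exponentially. A window can fail to be open only in two ways: some source has $L/2<r_m\le L$ at its left end, or a sojourn in a light state covers it. A sojourn of duration $\tau$ thus spoils at most $Y/L$ windows, where

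$$Y=L\,\mathbf 1_{\{\tau>L/2\}}+\tau\,\mathbf 1_{\{\tau>L,\ \text{state light}\}} .$$

In every state, $Y$ has a finite exponential moment, and $\mathbb EY\to0$ as $L\to\infty$.

By step (i) of Lemma 3, at most $\lceil2t/\mu\rceil$ sojourns per state begin in $[0,t]$, up to an exponentially small probability. For large fixed $L$, Chernoff's bound shows that they spoil at most $t/(4L)$ windows, again up to an exponentially small probability. By (3), with the same proviso, the sojourns in progress at time zero spoil at most $M+t/(4L)$ windows.

Hence $\Pr[N_{\rm op}<t/(3L)]$ is exponentially small. Apply (12) with $\mathcal A$ the sure event, and use $S(t)\Pi=U(t)$. ∎

## 4. An archetype case: a doubly gated rate process

Take $V=\mathbb C$ and $G=-\xi_1\xi_2$ with $\xi_m\in\{0,1\}$. This is a reaction that proceeds only when two independent gates are both open, a two-source version of the rate processes of Ref. [22]. Let the gates be identically distributed. The closed state $0$ has $\Phi(\tau)\sim B\tau^{-1-\alpha}$ and no-switch probability $q(t)$, and the open state has an exponential RTD.

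Here $U=0$. The traps are the freezings that contain a closed gate, so $\kappa=\alpha$. Equation (8) reads

$$\langle S(t)\rangle=1-[1-q(t)]^2+R(t),\qquad R(t)=O(t^{-\alpha-\beta}).$$

The remainder is the average of $S(t)>0$ over the histories in which neither gate stays closed throughout. Two classes of such histories bound it from below.

- Gate 1 is closed on $[0,t/2]$ and gate 2 on $[t/2,t]$, but neither on all of $[0,t]$. Then $S=1$, so $R(t)\ge[q(t/2)-q(t)]^2$. This is of order $t^{-2\alpha}$.
- Gate 1 is closed on $[0,t-1]$ and opens before $t$, while gate 2 does not stay closed throughout. Then $S\ge e^{-1}$, so $R(t)\ge e^{-1}[q(t-1)-q(t)][1-q(t)]$. This is of order $t^{-1-\alpha}$.

Thus, in the class (1), the estimate (8) cannot hold for any $\beta>\min(\alpha,1)$. For $\alpha<1$ it gives the exact order of the remainder.

## 5. Averaged dynamics of a two-level system

Consider the Hamiltonian of Ref. [11], now driven by $M$ sources:

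$$H(t)=\frac\hbar2\Big[\epsilon_0\hat\sigma_z+\sum_{m=1}^M\xi_m(t)\,\hat\sigma_x\Big],\qquad\epsilon_0\ne0 . \tag{16}$$

Each source takes at least two different values. No symmetry of the values or of the RTDs is needed. In configuration $y$ the Bloch vector rotates about the axis $(\Delta_y,0,\epsilon_0)$ with frequency $\Omega_y$, where

$$\Delta_y=\sum_my_m,\qquad\Omega_y=\sqrt{\epsilon_0^2+\Delta_y^2}.$$

We take $V=\mathbb C^3$. If any source is active, a vector in (4) is annihilated by the difference of two distinct rotation generators, so it points along the $x$ axis. For $\epsilon_0\neq0$ that axis is not an eigenvector. Hence $U=0$, and the traps are exactly the full configurations.

For an initial population of the state with $\sigma_z=1$, Eq. (8) gives

$$\langle\sigma_z(t)\rangle=\sum_y\ \prod_{m=1}^Mq_{my_m}(t)\ \frac{\epsilon_0^2+\Delta_y^2\cos\Omega_yt}{\Omega_y^2}+O(t^{-\kappa-\beta}),\qquad\kappa=\sum_m\min_j\alpha_{mj}. \tag{17}$$

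### 5.1 One source

Let $\xi=\pm\Delta$ and $\Omega^2=\epsilon_0^2+\Delta^2$. Let both states have an RTD whose Laplace transform behaves as

$$\tilde\psi(s)=1-\langle\tau\rangle s+As^{1+\alpha}+o(s^{1+\alpha}),\qquad 0<\alpha<1 .$$

The total no-switch probability $q=q_++q_-$ has the transform

$$\tilde q(s)=\frac1s-\frac{1-\tilde\psi(s)}{\langle\tau\rangle s^2}\sim\frac{A}{\langle\tau\rangle}s^{\alpha-1}.$$

Since $q$ is monotone, Karamata's Tauberian theorem [23, Sec. XIII.5] gives $q(t)\sim At^{-\alpha}/[\langle\tau\rangle\Gamma(1-\alpha)]$. Condition (2) follows from $\tfrac t2\Phi(t)\le\langle\tau\rangle q(t/2)$. Hence

$$\langle\sigma_z(t)\rangle=\frac{A}{\langle\tau\rangle\,\Gamma(1-\alpha)}\ \frac{\epsilon_0^2+\Delta^2\cos\Omega t}{\Omega^2}\ t^{-\alpha}+o(t^{-\alpha}). \tag{18}$$

The asymptotic law of Ref. [11] contains only the $\epsilon_0^2$ term. It was obtained by a Tauberian inversion at $s=0$, which needs a monotonicity that $\langle\sigma_z(t)\rangle$ lacks. It therefore describes the relaxation averaged over a period. The oscillating term is of the same order, and for $|\Delta|>|\epsilon_0|$ the population difference changes sign infinitely often.

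The exact Laplace-domain solution of Ref. [11] provides an independent check. In its notation, with $z=s-i\Omega\to0$, direct expansion gives $\tilde A_{zz}/\tilde B_{zz}=\Omega^2[1-\tilde\psi(z)]+O(z^2)$. It follows that

$$\langle\tilde\sigma_z(s)\rangle=\frac{\Delta^2}{2\Omega^2}\,\tilde q(z)+O(1).$$

This singularity and its mirror image at $s=-i\Omega$ match the oscillating term in (18).

### 5.2 Several sources

Take $M$ independent copies of this noise, each with amplitude $\Delta/\sqrt M$. Their sum has exactly the same autocorrelation function and power spectrum for every $M$. Yet by (17) the relaxation exponent is $M\alpha$. The power spectrum therefore does not determine the tail. In particular, $\langle\sigma_z(t)\rangle$ is integrable once $M\alpha>1$, although the correlation time of the noise is infinite.

Now add one Markovian source of arbitrarily small nonzero amplitude. It belongs to every trap. By part (b) of the Theorem, the power law disappears and the relaxation is exponential.

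## 6. The many-level case

For an $N$-level Hamiltonian system, traps have a simple meaning. Suppose that the Hamiltonians $H(y)$, $y\in X(c)$, are irreducible, meaning that they have no nontrivial common invariant subspace. Let $O\neq0$ obey $[H(y),O]=\lambda O$ for all these $y$, with $\lambda$ real.

The kernel of $O$ is invariant, so $O$ is invertible. Taking the trace of $O^{-1}H(y)O=H(y)+\lambda$ gives $\lambda=0$. Schur's lemma then gives $O\propto1$. Conversely, the projector on a common invariant subspace belongs to $V_c^0$.

Hence, if the full family of Hamiltonians is irreducible, then $\langle\rho(t)\rangle\to1/N$. *The traps are then the freezings that create a conserved quantity.*

Suppose that a trap splits the Hilbert space into two irreducible blocks, one of them with projector $\hat P$ of rank $n$. By the same argument, the off-diagonal blocks of $O$ are either zero or invertible. If no invertible one exists, only $1$ and $\hat P$ span the undamped space. Then $[U_c(t)-U(t)]\rho=\mathcal K_{\hat P}\rho$ for every density matrix $\rho$, where

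$$\mathcal K_{\hat P}\,\rho=\frac{N}{n(N-n)}\Big[\mathrm{Tr}(\hat P\rho)-\frac nN\Big]\Big(\hat P-\frac nN\Big). \tag{19}$$

### 6.1 A network with gated bonds

Consider a connected graph of $N\ge3$ sites with distinct site energies. The tunneling element of bond $e$ switches independently between $0$ and a nonzero value. Its closed state has $\Phi_e(\tau)\sim B_e\tau^{-1-\alpha_e}$ and no-switch probability $q_e(t)$. Its open state has an exponential RTD, so only freezings of closed bonds affect the power law.

For such a freezing, the family of Hamiltonians contains the diagonal one with all bonds closed. Invariant subspaces are therefore spanned by sites, and they correspond to unions of components of the graph of active bonds. The frozen bonds form a trap exactly when their removal disconnects the graph.

A trap of least weight leaves two connected components. One of them contains an active bond, whose switching does not affect the other. This rules out an invertible off-diagonal block. Consequently

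$$\langle\rho(t)\rangle=\frac1N+\sum_{\text{minimum cuts}}\ \prod_{e\in\text{cut}}q_e(t)\ \mathcal K_{\hat P}\,\rho(0)+o(t^{-\kappa}),\qquad\kappa=\min_{\text{cuts}}\ \sum_{e\in\text{cut}}\alpha_e , \tag{20}$$

where $\hat P$ projects on one side of the cut. To leading order the tail is independent of the values of the site energies and tunneling elements.

### 6.2 A chain with fluctuating site energies

Let $N\ge3$ be odd, $g\neq0$, and

$$H(t)=\hbar g\sum_{m=1}^{N-1}\big(|m\rangle\langle m+1|+|m+1\rangle\langle m|\big)+\hbar\sum_{m=1}^N\xi_m(t)\,|m\rangle\langle m| .$$

The $\xi_m=\pm\Delta\neq0$ are independent identical symmetric sources with $\Phi(\tau)\sim B\tau^{-1-\alpha}$, and $q=q_++q_-$ as before.

Suppose that some site is active and that there is a nontrivial invariant subspace. It is invariant under $|m\rangle\langle m|$ for each active site $m$, so $|m\rangle$ lies either in it or in its orthogonal complement. All active sites lie on the same side, because $\langle m'|H^{|m-m'|}|m\rangle\ne0$. The other side is spanned by eigenvectors of $H$ that vanish on all active sites. These are dark states of the kind familiar from noise-assisted transport [24].

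An eigenvector of a chain cannot vanish at an end site or at two adjacent sites. So the full family is irreducible, and a trap leaves at most $(N-1)/2$ sites active. Equality requires the active sites to be the even ones.

In that case the eigenvalue equation forces all odd sites to be frozen at the same value, $+\Delta$ or $-\Delta$. It also fixes the dark state uniquely:

$$|\phi\rangle=\sqrt{\frac2{N+1}}\ \big(|1\rangle-|3\rangle+|5\rangle-\cdots\big).$$

By uniqueness, the complement of $|\phi\rangle$ is irreducible. The blocks have the different dimensions $1$ and $N-1$, so (19) applies. Every other trap has a weight larger by at least $\alpha$, and (8) yields

$$\langle\rho(t)\rangle=\frac1N+2\Big[\frac{q(t)}2\Big]^{(N+1)/2}\mathcal K_{|\phi\rangle\langle\phi|}\,\rho(0)+O(t^{-\kappa-\beta}),\qquad\kappa=\frac{N+1}2\,\alpha . \tag{21}$$

The tail is thus carried by histories in which every second site keeps switching, while interference hides these sites from the particle.

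## 7. Resume

We have obtained the long-time form of the averaged propagator for finite quantum systems driven by any finite number of independent renewal sources. Equation (8) involves only the probabilities that individual sources do not switch and the modes that such freezing leaves undamped. Exponents, amplitudes and frequencies follow from finite linear algebra and a finite minimization, with no expansion in the coupling or in a correlation time.

For one source acting on a two-level system, Eq. (18) corrects the asymptotic law of Ref. [11] at leading order. For several sources, which the Laplace-domain method does not reach, the exponent can be a sum over sources, Eq. (17), a minimum cut, Eq. (20), or the cost of a dark state, Eq. (21).

The results are asymptotic. We have not found a closed form at finite times for several sources, and our constants are not uniform in the couplings, the number of levels or the number of sources. The endpoint $\beta=1$ is left open. As in any classical-noise model without feedback, the limiting state of an irreducible Hamiltonian system is the infinite-temperature one.
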